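\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\W}{\mathcal W}
\newcommand{\tint}{{\textstyle\int}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bi-Hamiltonian hierarchies for all classical $\W$-algebras]{Bi-Hamiltonian hierarchies for all classical affine $\W$-algebras}
\author{Claude}
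\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every simple Lie algebra $\g$ and every nilpotent element $f$, each Drinfeld--Sokolov pencil on $\W(\g,f)$ has an integrable bi-Hamiltonian hierarchy with algebraic densities. For the pencil attached to a cyclic or quasi-cyclic element $f+E$, a hierarchy with polynomial densities exists if and only if $f+E$ is not nilpotent. This decides the problem for these pencils on the seven orbits in $G_2$, $F_4$ and $E_8$ left open by De Sole, Jibladze, Kac and Valeri. We also show that every $\W(\g,f)$ has a polynomial bi-Hamiltonian hierarchy if other compatible brackets are allowed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

Drinfeld and Sokolov \cite{DS85} attached an integrable bi-Hamiltonian hierarchy to the principal nilpotent element of a simple Lie algebra $\g$. Their Hamiltonian reduction makes sense for any nilpotent $f\in\g$. It produces a Poisson vertex algebra (PVA), the classical affine $\W$-algebra $\W(\g,f)$, with a pencil of $\lambda$-brackets depending on an auxiliary element $E\in\g$. The construction of the hierarchy is harder to extend. For a long time it was available only when $f+E$ is semisimple, see \cite{dGHM92,DSKV13}.

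De Sole, Kac and Valeri \cite{DSKV16a} used Adler type operators to construct hierarchies for all nilpotent elements of $\mf{gl}_N$, and later treated the other classical Lie algebras \cite{DSKV18}. The strongest result known to us is due to De Sole, Jibladze, Kac and Valeri \cite{DSJKV21a}. They prove that $\W(\g,f)$ has an integrable bi-Hamiltonian hierarchy for all simple $\g$ and all $f\neq0$, with the possible exception of the orbits
\begin{equation}\label{eq:seven}
\begin{gathered}
\tilde A_1\ \text{ in } G_2,\qquad \tilde A_2+A_1\ \text{ in } F_4,\\
4A_1,\quad 2A_2+2A_1,\quad 2A_3,\quad A_4+A_3,\quad A_7\ \text{ in } E_8.
\end{gathered}
\end{equation}
Their method needs a special choice of $E$, coming from an integrable triple. These triples are classified in \cite{DSJKV21b}, and the orbits \eqref{eq:seven} have none.

In this paper we construct a hierarchy for every $f$ and every $E$, and we determine, for the pencils considered in \cite{DSJKV21a}, when a polynomial hierarchy exists.

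\subsection{Pencils and Lenard--Magri sequences}\label{sec:1.1}

Let $\g$ be a simple Lie algebra over $\mb C$ with Killing form $(\cdot|\cdot)$. Include $f$ in an $\mf{sl}_2$-triple $\{f,2x,e\}$, with $x=e=0$ if $f=0$. Let $\g=\bigoplus_{k\in\frac12\mb Z}\g_k$ be the eigenspace decomposition of $\ad x$, and let $d$ be the largest eigenvalue. Given a subspace $\mf l\subset\g_{1/2}$, isotropic for the form $(f|[\cdot,\cdot])$, let $\mf l'\subset\g_{1/2}$ be its orthogonal for this form and put
$$
\mf m=\mf l\oplus\g_{\geq1}\ \subset\ \mf n=\mf l'\oplus\g_{\geq1}.
$$
We call $E\in\g$ \emph{admissible} if $E\neq0$ and $[E,\mf n]=0$ for some $\mf l$. Every non-zero $E\in\g_d$ is admissible. If $f\ne0$ and $E$ is admissible, then $f+E$ is called \emph{cyclic} for $E\in\g_d$, and \emph{quasi-cyclic} for $E\in\g_{d-1/2}$.

An admissible $E$ defines the \emph{Drinfeld--Sokolov pencil}
$$
\{\cdot\,_\lambda\,\cdot\}_0+z\{\cdot\,_\lambda\,\cdot\}_1
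$$
of PVA structures on $\W=\W(\g,f)$, see Section \ref{sec:2}. The $0$-th bracket is the usual bracket of $\W$ and does not depend on $E$. We write $\tint h$ for the class of $h$ modulo total derivatives and $\{\tint h,\cdot\}=\{h_\lambda\,\cdot\}|_{\lambda=0}$ for its Hamiltonian flow. A \emph{Lenard--Magri sequence} is a sequence of densities $h_0,h_1,\dots$ such that
\begin{equation}\label{eq:LM}
\{\tint h_n,\cdot\}_0=\{\tint h_{n+1},\cdot\}_1,\qquad n\geq0.
\end{equation}
The functionals $\tint h_n$ are then in involution for both brackets, so the flows \eqref{eq:LM} commute \cite{Mag78,BDSK09}. If these flows are linearly independent, they form an integrable bi-Hamiltonian hierarchy.

\subsection{Main results}\label{sec:1.2}

Already for $\mf{gl}_N$, the construction of \cite{DSKV16a} for general $E\in\g_d$ takes place over the field of fractions $\mc K$ of $\W$, and it is conditional on the Hamiltonians spanning an infinite-dimensional space. After a finite extension of $\mc K$, no condition is needed.

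\begin{theorem}\label{thm:A}
Let $\g$ be simple, let $f\in\g$ be nilpotent and let $E$ be admissible. There exist a finite extension $\mc K'$ of $\mc K$ and a Lenard--Magri sequence $h_n\in\mc K'$, $n\geq0$, such that $\{\tint h_0,\cdot\}_1=0$ and the flows \eqref{eq:LM} are linearly independent.
\end{theorem}

This applies to $\mf{gl}_N$ too, since $\W(\mf{gl}_N,f)$ is the tensor product of $\W(\mf{sl}_N,f)$ and a Heisenberg PVA which is central for the $1$-st bracket. The second theorem says when one can stay inside $\W$.

\begin{theorem}\label{thm:B}
Let $f\neq0$, and let $f+E$ be cyclic or quasi-cyclic.
\begin{enumerate}[(a)]
\item If $f+E$ is not nilpotent, then the densities $h_n$ in Theorem \ref{thm:A} can be chosen in $\W$.
\item If $f+E$ is nilpotent, then every Lenard--Magri sequence in $\W$ has zero flows. Moreover, the space of all flows of the form
$$
\{\tint h,\cdot\}_0=\{\tint g,\cdot\}_1,\qquad g,h\in\W,
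$$
is finite-dimensional.
\end{enumerate}
\end{theorem}

Part (a) is proved in \cite{DSJKV21a} under the further assumption that the nilpotent part of $f+E$ lies in $\g_{-1}$. The main point of the theorem is part (b). It excludes every infinite hierarchy of polynomial bi-Hamiltonian equations for the pencil, whether or not it comes from the Lenard--Magri scheme.

For the orbits \eqref{eq:seven}, all cyclic and all quasi-cyclic elements are nilpotent, see \cite{EKV13} and \cite[Sec.~2]{DSJKV21a}. For every other non-zero orbit, some such element is not nilpotent, by the same references. We obtain the following.

\begin{corollary}\label{cor:seven}
The seven orbits \eqref{eq:seven} are exactly the non-zero orbits for which no cyclic or quasi-cyclic pencil has an integrable bi-Hamiltonian hierarchy with densities in $\W$. For these orbits each such pencil has an integrable bi-Hamiltonian hierarchy with algebraic densities.
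\end{corollary}

If only the $0$-th bracket is prescribed, the exceptions disappear.

\begin{theorem}\label{thm:C}
For every simple $\g$ and every nilpotent $f\neq0$, there is a PVA $\lambda$-bracket on $\W$, compatible with $\{\cdot\,_\lambda\,\cdot\}_0$, such that the two brackets have an integrable bi-Hamiltonian hierarchy with densities in $\W$.
\end{theorem}

For the orbits \eqref{eq:seven}, the hierarchy that we give in Theorem \ref{thm:C} is elementary: it can be solved by successive linear equations. We do not classify all brackets compatible with $\{\cdot\,_\lambda\,\cdot\}_0$, and Theorem \ref{thm:B} makes no claim about admissible elements outside $\g_d\cup\g_{d-1/2}$.

\subsection{The method}\label{sec:1.3}

The dressing method of \cite{DS85} block diagonalizes the Lax operator $\partial+f+q+zE$, starting from the constant term $f+zE$. We start instead from a leading term which may depend on the fields $q$, as happens for the Harry Dym equation (see e.g.\ \cite{PSZ01}). It is provided by the classical formal reduction of differential systems with a parameter \cite{Tur52,Was65}. What has to be proved is that the Lax operator is always irregular at $z=\infty$. This is done in Section \ref{sec:3}.

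Theorem \ref{thm:B}(b) is proved in Section \ref{sec:4}. An $\mf{sl}_2$-triple through $f+E$ gives a second grading of $\W$. With its help we show that infinitely many independent bi-Hamiltonian flows would produce a Lenard--Magri sequence, and such a sequence is excluded by expanding in powers of $q$. Section \ref{sec:5} contains the proof of Theorem \ref{thm:C}, and Section \ref{sec:6} contains two examples.

\section{Classical affine $\W$-algebras and their pencils on the Slodowy slice}\label{sec:2}

\subsection{Setup and notation}\label{sec:2.1}

We follow \cite[Sec.~3]{DSKV13}. Let $\mc V(\g)$ be the algebra of differential polynomial functions of $Q\in\g$, where $a\in\g$ stands for the function $(a|Q)$. It has the pencil of $\lambda$-brackets
$$
\{a_\lambda b\}^{z}=[a,b]+(a|b)\lambda+z(E|[a,b]),\qquad a,b\in\g.
$$
Equivalently, $\{\tint h,Q\}^z=[\partial+Q+zE,\frac{\delta h}{\delta Q}]$. Let $\rho$ be the restriction of functions to $f+\mf m^\perp$. The algebra $\W$ consists of the elements $\rho(h)$ such that $\rho\{a_\lambda h\}^z=0$ for all $a\in\mf n$, a condition independent of $z$. Its pencil is $\{\rho(h)_\lambda\rho(g)\}^z=\rho\{h_\lambda g\}^z$.

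Restriction to $f+\g^e$ identifies $\W$ with the algebra of differential polynomial functions on this slice (\cite[Sec.~3]{DSKV13}, see also \cite{DSKV16b}). Fix a basis $\{e_i\}$ of $\g^e$ and the dual basis $\{e^i\}$ of $\g^f$. Then $\W=\mb C[w_i^{(n)}]$, and we write
$$
q=\sum_iw_ie_i,\qquad \delta h=\sum_i\frac{\delta h}{\delta w_i}e^i,\qquad \mc L(z)=\partial+f+q+zE.
$$
We shall use the decompositions $\g=\g^f\oplus[e,\g]=\g^e\oplus[f,\g]$. Let $\pi:\g\to\g^f$ be the projection with kernel $[e,\g]=(\g^e)^\perp$. Note that $\g^e\subset\g_{\geq0}$, that $\pi(\g_{>0})=0$, and that $f$ and $\g^e$ generate $\g$. Also $E\in\g^e$, because $e\in\mf n$.

\subsection{The pencil in terms of $\mc L(z)$}\label{sec:2.2}

The next two statements are standard, cf.\ \cite{DS85,BFOFW90,Din09}. We include proofs in the form that we need.

\begin{lemma}\label{lem:lift}
Let $R$ be a differential algebra and let $y\in\g^e\otimes R$. For each $a\in\g^f\otimes R$ there is a unique $\xi\in\g\otimes R$ such that $\pi\xi=a$ and $[\partial+f+y,\xi]\in\g^e\otimes R$.
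\end{lemma}

\begin{proof}
The operator $\ad f$ induces a bijection $[e,\g]\to\g/\g^e$ of degree $-1$, while $\partial+\ad y$ does not lower the degree. Hence their sum induces a bijection $[e,\g]\otimes R\to(\g/\g^e)\otimes R$, with inverse given by a finite geometric series.
\end{proof}

We call $\xi$ the \emph{lift} of $a$, and put $P(y)a=[\partial+f+y,\xi]$. Thus $P(y)$ is a matrix differential operator whose coefficients are universal differential polynomials in $y$.

\begin{proposition}\label{prop:slice}
Let $P_0,P_1$ be the Poisson structures of the two brackets on $\W$, so that $\{\tint h,q\}_i=P_i\delta h$. Then
$$
P_0+zP_1=P(q+zE).
$$
\end{proposition}

\begin{proof}
Let $h,g\in\W$ have representatives $\tilde h,\tilde g\in\mc V(\g)$, and let $\xi$ be the value of $\frac{\delta\tilde h}{\delta Q}$ at $Q=f+q$. Then $\pi\xi=\delta h$, and $\{\tint h,g\}^z$ is the derivative of $\tilde g$ at $f+q$ in the direction $[\mc L(z),\xi]$.

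The condition $h\in\W$ implies that $[\mc L(z),\xi]$ has values in $\mf n^\perp$. We have $\mf n^\perp=\g^e\oplus[f,\mf m]$, since the right side is contained in the left and has the same dimension. As $\g_{>0}\subset\mf n^\perp$, we can find, degree by degree, $\eta\in\mf m\otimes\W[z]$ such that $[\mc L(z),\xi+\eta]$ has values in $\g^e$. Then $\xi+\eta$ is the lift of $\delta h$ for $y=q+zE$.

The condition $g\in\W$ implies that the derivative of $\tilde g$ in the direction $[\mc L(z),\eta]$ is zero. Hence $(P_0+zP_1)\delta h=P(q+zE)\delta h$ for all $h$. Taking $h=(w_i^{(N)})^2$ with $N$ large shows that the operators are equal.
\end{proof}

\subsection{Algebraic densities}\label{sec:2.3}

The derivations $\partial$ and $\partial/\partial w_i^{(n)}$ extend uniquely to the algebraic closure $\overline{\mc K}$ of $\mc K$. They preserve every subfield containing $\mc K$ and satisfy the same commutation relations as on $\W$. Each element of $\overline{\mc K}$ has only finitely many non-zero partial derivatives. So these fields are algebras of differential functions in the sense of \cite{BDSK09}, and $P_0,P_1$ define compatible PVA structures on them.

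\begin{lemma}\label{lem:indep}
\begin{enumerate}[(a)]
\item The operator $P_0$ is injective on $\g^f\otimes\overline{\mc K}$.
\item Let $h_n\in\overline{\mc K}$ be a Lenard--Magri sequence with $\delta h_0\neq0$ and $P_1\delta h_0=0$. Then the flows \eqref{eq:LM} are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P_0a=0$, the lift $\xi$ of $a$ satisfies $\partial\xi=-[f+q,\xi]$. Suppose that $\xi$ is not constant, and take $N$ maximal with $\partial\xi/\partial w_i^{(N)}\neq0$ for some $i$. Applying $\partial/\partial w_i^{(N+1)}$ to the equation gives $\partial\xi/\partial w_i^{(N)}=0$, a contradiction. Thus $\xi\in\g$. It then commutes with $f$ and $\g^e$, so it is zero. This proves (a).

For (b), take a relation $\sum_{n=0}^Nc_nP_0\delta h_n=0$ with $c_N\neq0$ and $N$ minimal. By (a), $\sum c_n\delta h_n=0$, so $N\geq1$. Applying $P_1$ gives $\sum_{n=1}^Nc_nP_0\delta h_{n-1}=0$, contrary to the minimality of $N$.
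\end{proof}

\section{Lenard--Magri sequences exist}\label{sec:3}

In this section $E$ is any admissible element, and
$$
\nabla=\partial+A,\qquad A=\ad(f+q+zE).
$$

\subsection{From a leading term to a hierarchy}\label{sec:3.1}

The following is a version of the dressing argument of \cite{DS85} in which the change of basis need not preserve the Lie bracket.

\begin{proposition}\label{prop:split}
Let $\W\subset R\subset\overline{\mc K}$ be a subalgebra stable under $\partial$ and the partial derivatives. Let $z=t^b$ for an integer $b\geq1$, and let $F=R((t^{-1}))$. Suppose that in some $F$-basis of $M=\g\otimes F$ we have
\begin{equation}\label{eq:leading}
\nabla=\partial+t^s\big(C+O(t^{-1})\big),\qquad s\geq1,
\end{equation}
where $C$ is a block diagonal matrix over $R$, with blocks $C_c$ indexed by a finite set $\Sigma\subset R$. Assume that each $C_c-c$ is nilpotent, that differences of distinct elements of $\Sigma$ are invertible in $R$, and that $\Sigma\neq\{0\}$. Then there is a Lenard--Magri sequence in $R$ with $\delta h_0\neq0$ and $P_1\delta h_0=0$.
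\end{proposition}

\begin{proof}
A change of basis $1+Ut^{-k}$, $k\geq1$, adds $[C,U]$ to the coefficient of $t^{s-k}$ in \eqref{eq:leading} and leaves the coefficients of higher powers unchanged. Indeed, the term involving $\partial U$ has order $t^{-k}$, and $s\geq1$. On off-diagonal blocks $\ad C$ is invertible. Removing these blocks for $k=1,2,\dots$ in turn, we obtain a $\nabla$-stable decomposition
$$
M=\bigoplus_{c\in\Sigma}M_c,\qquad \nabla|_{M_c}=\partial+B_c,\qquad B_c=t^s\big(C_c+O(t^{-1})\big).
$$

This is a Lie algebra grading. To see it, let $\psi:M_c\otimes M_{c'}\to M_{c''}$ be a non-zero component of the Lie bracket. Since $\nabla$ is a derivation of the bracket,
$$
\partial\psi+B_{c''}\psi=\psi(B_c\otimes1+1\otimes B_{c'}).
$$
The leading coefficient $\psi_0\neq0$ of $\psi$ therefore satisfies $C_{c''}\psi_0=\psi_0(C_c\otimes1+1\otimes C_{c'})$, and so $c''=c+c'$.

Choose a $\mb Q$-linear map $\ell:R\to\mb C$ which does not vanish identically on $\Sigma$. The operator acting by $\ell(c)$ on $M_c$ is a non-zero $F$-linear derivation of $\g\otimes F$. As $\g$ is simple, it equals $\ad\xi$ for some $\xi\neq0$. It commutes with $\nabla$, hence $[\mc L(z),\xi]=0$. By Lemma \ref{lem:lift} and Proposition \ref{prop:slice},
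\begin{equation}\label{eq:casimir}
\pi\xi\neq0,\qquad (P_0+zP_1)\pi\xi=0.
\end{equation}

Next we show that $\pi\xi=\delta h(t)$, where
\begin{equation}\label{eq:ht}
h(t)=\sum_{c\in\Sigma}\ell(c)\tr B_c\ \in F.
\end{equation}
Let $\gamma$ be the matrix of the final basis in terms of a basis of $\g$. Put $B=\gamma^{-1}A\gamma+\gamma^{-1}\partial\gamma$ and $D=\gamma^{-1}(\ad\xi)\gamma$. The matrix $D$ is constant and commutes with $B$, and $h(t)=\tr(DB)$. For any evolutionary vector field $X$ we have
$$
X(B)=\gamma^{-1}\big(\ad X(q)\big)\gamma+\partial\big(\gamma^{-1}X(\gamma)\big)+[B,\gamma^{-1}X(\gamma)].
$$
Hence $\tint X(h(t))=\tint(\xi|X(q))$. Integration by parts also gives $\tint X(h(t))=\tint(\delta h(t)|X(q))$. Here $X(q)\in\g^e\otimes R$ is arbitrary, and the pairing $(u,v)\mapsto\tint uv$ is non-degenerate \cite[Sec.~1]{BDSK09}. So $\delta h(t)=\pi\xi$.

Finally, write $h(t)=\sum_{r=0}^{b-1}t^rh^{[r]}(z)$. By \eqref{eq:casimir}, all $\delta h^{[r]}(z)$ are killed by $P_0+zP_1$, and one of them is non-zero. In that series, discard the initial terms with zero variational derivative and multiply by a power of $z$. The result is a series $\sum_{n\geq0}(-z)^{-n}h_n$ with $\delta h_0\neq0$, whose variational derivative is killed by $P_0+zP_1$. This says that $P_1\delta h_0=0$ and that \eqref{eq:LM} holds.
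\end{proof}

\subsection{$\mc L(z)$ is irregular at $z=\infty$}\label{sec:3.2}

\begin{lemma}\label{lem:infinite}
The Lie subalgebra $\mf a\subset\g[z]$ generated over $\mb C$ by $f+zE$ and $\g^e$ is infinite-dimensional.
\end{lemma}

\begin{proof}
For $c\in\mb C$, the evaluation map $\mathrm{ev}_c:\mf a\to\g$ is surjective, since its image contains $\g^e$ and $f$. Suppose that $\dim\mf a<\infty$. The ideal $\mf r=\ker\mathrm{ev}_0$ lies in $z\g[z]$ and has bounded degree in $z$, so it is nilpotent. Then $\mathrm{ev}_c(\mf r)$ is a nilpotent ideal of $\g$, hence zero, for every $c$. Thus $\mf r=0$.

It follows that $\mathrm{ev}_c\circ\mathrm{ev}_0^{-1}$ is a polynomial family of automorphisms of $\g$, equal to the identity at $c=0$, which sends $f$ to $f+cE$. Its derivative at $c=0$ is a derivation $\ad a$ with $[a,f]=E$. This gives $E\in[f,\g]\cap\g^e=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:irreg}
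Define $A_n\in\End(\g)\otimes\W[z]$ by $A_na=\nabla^na$ for $a\in\g$. The degrees in $z$ of the $A_n$, $n\geq0$, are unbounded.
\end{proposition}

\begin{proof}
We pass to piecewise constant potentials, a device familiar from control theory. Suppose that $\deg_zA_n\leq N$ for all $n$. Substitute for $q$ a polynomial map $q(s)$ with values in $\g^e$, and let $Y(s,z)$ solve
$$
\frac{dY}{ds}=YA,\qquad Y(0,z)=1.
$$
Since $A_{n+1}=\partial A_n+AA_n$, we have $d^nY/ds^n=YA_n$. The function $Y$ is entire in $s$, so Taylor's formula shows that $Y(s,z)$ is a polynomial in $z$ of degree at most $N$.

For fixed $z$ and real $s\geq0$, the matrix $Y(s,z)$ depends continuously on $q\in L^1([0,s],\g^e)$. Polynomials of degree at most $N$ are closed under pointwise limits. Hence the same bound holds for step functions $q$. That is, it holds for all products
$$
\exp\big(s_1\ad(f+zE+y_1)\big)\cdots\exp\big(s_k\ad(f+zE+y_k)\big),\qquad s_i\geq0,\ y_i\in\g^e.
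$$
Differentiating once in each $s_i$ at $0$, we find that all products of the operators $\ad(f+zE+y)$, $y\in\g^e$, have degree at most $N$ in $z$. This contradicts Lemma \ref{lem:infinite}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}(a)}\label{sec:3.3}

\begin{proof}[Proof of Theorem \ref{thm:A}]
A finite-dimensional differential module over a field of characteristic $0$ with a non-zero derivation has a cyclic vector \cite[Lemme II.1.3]{Del70}. So $\g\otimes\mc K((z^{-1}))$ has a basis $v,\nabla v,\dots,\nabla^{n-1}v$, where $n=\dim\g$. Write
$$
\nabla^nv=\sum_{i=1}^na_i\nabla^{n-i}v,\qquad a_i\in\mc K((z^{-1})).
$$
Suppose that all $a_i$ lie in $\mc O=\mc K[[z^{-1}]]$. Then the $\mc O$-span $\Gamma$ of this basis is $\nabla$-stable, and $z^{-N}\g\subset\Gamma\subset z^N\g\otimes\mc O$ for some $N$. This gives $\deg_zA_k\leq2N$ for all $k$, contrary to Proposition \ref{prop:irreg}.

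Therefore $\max_i\frac1i\deg_za_i=\frac sb$ for some positive integers $s,b$. Put $z=t^b$. In the basis $t^{-si}\nabla^iv$, $0\leq i<n$, the operator $\nabla$ has the form \eqref{eq:leading}, with $C$ the companion matrix of
$$
\mu^n-\sum_{i=1}^n\bar a_i\mu^{n-i}.
$$
Here $\bar a_i\in\mc K$ is the coefficient of $t^{si}$ in $a_i$. Some $\bar a_i$ is non-zero, so $C$ is not nilpotent. Let $\mc K'$ be the splitting field of this polynomial, and bring $C$ to Jordan form over $\mc K'$. The derivative of the change of basis contributes a term of order $t^0$, so the form \eqref{eq:leading} is preserved. Now apply Proposition \ref{prop:split} with $R=\mc K'$, and Lemma \ref{lem:indep}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(a)]
Let $E\in\g_j$, and put $z=t^{2j+2}$. Multiply a basis of each $\g_k$ by $t^{2k}$. Since $\g^e\subset\g_{\geq0}$, in the resulting basis
$$
\nabla=\partial+t^2\big(\ad(f+E)+O(t^{-2})\big).
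$$
The leading matrix is constant and not nilpotent. Bring it to Jordan form over $\mb C$, and apply Proposition \ref{prop:split} with $R=\W$, and Lemma \ref{lem:indep}(b).
\end{proof}

\section{Polynomial bi-Hamiltonian equations for nilpotent $f+E$}\label{sec:4}

Throughout this section $f\neq0$, the element $E\in\g_j$ is admissible, $j\in\{d,d-\frac12\}$, and $f+E$ is nilpotent. We put $\kappa=j+1$. Note that $j>0$ and $\kappa>d$. A superscript $\langle m\rangle$ denotes the component of polynomial degree $m$ in the variables $w_i^{(n)}$.

\subsection{There are no Lenard--Magri sequences in $\W$}\label{sec:4.1}

\begin{proposition}\label{prop:nochain}
If $h_n\in\W$, $n\geq0$, satisfy \eqref{eq:LM}, then $\delta h_n=0$ for all $n$.
\end{proposition}

\begin{proof}
The series $a=\sum_{n\geq1}(-z)^{-n}\delta h_n$ satisfies $(P_0+zP_1)a=-P_1\delta h_1$. Take its lift in $\g\otimes\W((z^{-1}))$ for $y=q+zE$, and let $\xi$ be the part of the lift with negative powers of $z$. Then $\pi\xi=a$, and $\eta=[\mc L(z),\xi]$ is a polynomial in $z$. We show that $\xi=0$.

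Put $Z=\ad(f+zE)$. Separating polynomial degrees gives
\begin{equation}\label{eq:degrees}
(\partial+Z)\xi^{\langle m\rangle}=\eta^{\langle m\rangle}-[q,\xi^{\langle m-1\rangle}],\qquad m\geq0,
\end{equation}
with $\xi^{\langle-1\rangle}=0$. For $c\in\mb C^\times$ the element $f+cE$ is conjugate to a multiple of $f+E$. Hence $Z^N=0$ for some $N$. The operator $S=\sum_{k=0}^{N-1}(-Z)^k\partial^{N-1-k}$ is polynomial in $z$ and satisfies $S(\partial+Z)=\partial^N$. Applying it to \eqref{eq:degrees} and keeping only negative powers of $z$, we get
\begin{equation}\label{eq:negative}
\partial^N\xi^{\langle m\rangle}=-\big(S[q,\xi^{\langle m-1\rangle}]\big)_-.
\end{equation}

Take $m=1$. The left side involves only the variables $w_i^{(n)}$ with $n\geq N$. On the right side, the coefficient of $w_i^{(N-1)}$ is $-[e_i,\xi^{\langle0\rangle}]$. So $\xi^{\langle0\rangle}$ commutes with $\g^e$, and in particular with $E$. Equation \eqref{eq:degrees} for $m=0$ now says that $[f,\xi^{\langle0\rangle}]$ is a polynomial in $z$, hence zero. Thus $\xi^{\langle0\rangle}=0$.

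Since $\partial$ is injective in positive polynomial degree, \eqref{eq:negative} gives $\xi^{\langle m\rangle}=0$ for all $m$ by induction. Therefore $\delta h_n=0$ for $n\geq1$. Finally $P_0\delta h_0=P_1\delta h_1=0$, so $\delta h_0=0$ by Lemma \ref{lem:indep}(a).
\end{proof}

\subsection{A second grading of $\W$}\label{sec:4.2}

Reduce the grading of $\g$ modulo $\kappa$. Then $f+E$ is homogeneous, and the component of degree $0$ is $\g_0$, because $\kappa>d$. In a semisimple Lie algebra graded by a cyclic group, every non-zero homogeneous nilpotent element lies in an $\mf{sl}_2$-triple whose semisimple element has degree $0$ \cite{Vin79}. So there is an $\mf{sl}_2$-triple $\{f+E,2x',e'\}$ with $x'\in\g_0$. Comparing components gives
$$
[x',f]=-f,\qquad [x',E]=-E.
$$
The element $p=x'-x$ lies in $\g_0\cap\g^f$, so it commutes with $f$, $x$ and $e$. The operator $\ad p$ is diagonalizable with rational eigenvalues, and $[p,E]=-\kappa E$.

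Choose the $e_i$ to be common eigenvectors, with $[x,e_i]=m_ie_i$ and $[x',e_i]=m_i'e_i$. Define two gradings of $\W$ by
$$
\Delta(w_i^{(n)})=n+1+m_i,\qquad \Delta'(w_i^{(n)})=n+1+m_i'.
$$
The first is the conformal weight. It satisfies $1\leq\Delta(w_i)\leq d+1$, so its homogeneous components are finite-dimensional. The second may take negative values.

Grade $\g\otimes\W[z]$ by $\Delta-\ad x$ with $\deg z=\kappa$, or by $\Delta'-\ad x'$ with $\deg z=0$. In both cases $\mc L(z)$ is homogeneous of degree $1$, and $\pi$ preserves degrees. By Proposition \ref{prop:slice}, for bihomogeneous $h$ the bidegrees of the flows are as follows:
\begin{equation}\label{eq:bideg}
\begin{split}
\{\tint h,\cdot\}_0&\quad\text{has bidegree}\quad\big(\Delta(h)-1,\ \Delta'(h)-1\big),\\
\{\tint h,\cdot\}_1&\quad\text{has bidegree}\quad\big(\Delta(h)-1-\kappa,\ \Delta'(h)-1\big).
\end{split}
\end{equation}

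\begin{lemma}\label{lem:JT}
Let $J=(p|q)$ and $T=(f|q)+\frac12(q|q)+\partial J$, and let $h\in\W$ be bihomogeneous.
\begin{enumerate}[(a)]
\item We have $\{J_\lambda q\}_0=\lambda p-[p,q]$. In particular $\{\tint J,h\}_0=(\Delta(h)-\Delta'(h))h$.
\item We have $\{T_\lambda h\}_1=0$ and $\{T_\lambda h\}_0=(\partial+\Delta'(h)\lambda)h+O(\lambda^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be a test function, independent of $q$, with $\partial\phi=\lambda\phi$. For $u\in\W$ we have $\phi\{u_\lambda q\}^z=P(q+zE)\delta(\phi u)$. For $z=0$, the element $\delta(\phi J)=\phi p$ is its own lift, and (a) follows.

For (b), put $y=q+zE$ and
$$
\xi=\phi\big(f+y-\lambda x'-\tfrac12\lambda^2e\big).
$$
Since $\pi$ kills $E$, $x$ and $e$, we have $\pi\xi=\phi\big(\pi(f+q)-\lambda p\big)=\delta(\phi T)$. Using $[f,x']=f$, $[f,e]=-2x$ and $[y,e]=0$, we find
$$
[\mc L(z),\xi]=\phi\big((\partial+\lambda)y+\lambda[x',y]-\lambda^2p-\tfrac12\lambda^3e\big).
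$$
This has values in $\g^e$, so $\xi$ is the lift of $\delta(\phi T)$. The right side does not depend on $z$, because $[x',E]=-E$. This proves (b) for $h=w_i$. The general case follows by sesquilinearity and the Leibniz rule.
\end{proof}

For positive $k\in\frac12\mb Z$, let $\mc B_k$ be the space of functionals $\tint h$, with $\Delta(h)=k$, such that $\{\tint h,\cdot\}_0=\{\tint g,\cdot\}_1$ for some $g\in\W$. Each $\mc B_k$ is finite-dimensional. By \eqref{eq:bideg}, the space of flows in Theorem \ref{thm:B}(b) is the image of $\bigoplus_k\mc B_k$.

\begin{lemma}\label{lem:weight}
Every element of $\mc B_k$ has a density $h$ with $\Delta(h)=k$ and $\Delta'(h)=1$.
\end{lemma}

\begin{proof}
Let $\tint h\in\mc B_k$, and write $h=\sum_r h_{[r]}$ with $\Delta'(h_{[r]})=r$. By Lemma \ref{lem:JT}(b) and skewsymmetry,
$$
0=\{\tint g,T\}_1=\{\tint h,T\}_0=\partial\Big(\sum_r(r-1)h_{[r]}+\partial u\Big)
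$$
for some $u\in\W$. Since $k>0$, there is no constant term, and so $\tint h_{[r]}=0$ for $r\neq1$.
\end{proof}

\subsection{Casimirs of the $1$-st bracket}\label{sec:4.3}

\begin{proposition}\label{prop:casimirs}
Let $h\in\W$ be bihomogeneous, with $\Delta(h)>d+1$ and $\Delta'(h)=1$. If $P_1\delta h=0$, then $\tint h=0$.
\end{proposition}

\begin{proof}
Suppose not, and let $m$ be minimal with $\tint h^{\langle m\rangle}\neq0$. Since $\Delta(w_i)\leq d+1$, we have $m\geq2$. Let $\bar P_0(\partial)+z\bar P_1(\partial)=P(zE)$ be the constant coefficient pencil obtained by setting $q=0$. The part of $P_1\delta h=0$ of polynomial degree $m-1$ is
\begin{equation}\label{eq:lowest}
\bar P_1(\partial)\delta h^{\langle m\rangle}=0.
\end{equation}

Grade $\g[\lambda]$ by $-\ad x'$, with $\deg\lambda=1$. The $\mb C[\lambda]$-linear map $\bar P_1(\lambda):\g^f[\lambda]\to\g^e[\lambda]$ is homogeneous. Its image is a graded free module, so its kernel is a graded direct summand. Choose a homogeneous basis $a_1(\lambda),a_2(\lambda),\dots$ of $\g^f[\lambda]$ whose first $r$ elements form a basis of the kernel. The elements
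$$
u_i=(a_i(-\partial)|q)
$$
are linear in $q$ and freely generate $\W$ as a differential algebra. They satisfy $\Delta'(u_i)=1+\deg a_i$, and $\delta=\sum_ia_i(\partial)\frac{\delta}{\delta u_i}$.

We claim that
\begin{equation}\label{eq:positive}
\Delta'(u_i)\geq1\qquad\text{for } i\leq r.
\end{equation}
The vector $a=a_i(0)\in\g^f$ is non-zero, since $a_i$ belongs to a basis. We have $\bar P_1(0)a=0$ and $\bar P_0(0)a=[f,a]=0$. Hence $P(E)a=0$. By Lemma \ref{lem:lift} with $R=\mb C$, this means that $a=\pi\xi$ for some $\xi\in\g$ commuting with $f+E$. The eigenvalues of $\ad x'$ on the centralizer of $f+E$ are non-positive, and $\pi$ commutes with $\ad x'$. Thus $\deg a_i=\deg a\geq0$, which proves \eqref{eq:positive}.

The vectors $\bar P_1(\lambda)a_i(\lambda)$, $i>r$, are linearly independent over $\mb C[\lambda]$. The $\mb C[\partial]$-module $\W^{\langle m-1\rangle}$ is torsion-free, as $m\geq2$. So \eqref{eq:lowest} gives $\frac{\delta h^{\langle m\rangle}}{\delta u_i}=0$ for $i>r$. Decompose $h^{\langle m\rangle}$ by its degree in the variables $u_i^{(n)}$, $i>r$. By Euler's identity, the component $g$ of degree $l$ satisfies
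$$
l\tint g=\sum_{i>r}\tint u_i\frac{\delta g}{\delta u_i}=0.
$$
The component with $l=0$ is a polynomial of degree $m\geq2$ in the $u_i^{(n)}$, $i\leq r$, of $\Delta'$-weight $1$. It vanishes by \eqref{eq:positive}. Hence $\tint h^{\langle m\rangle}=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}(b)}\label{sec:4.4}

The first assertion is Proposition \ref{prop:nochain}. For the second, we construct, for $k>\kappa+1$, an injective linear map $\tau:\mc B_k\to\mc B_{k-\kappa}$ such that
\begin{equation}\label{eq:tau}
\{\tau(\tint h),\cdot\}_0=\{\tint h,\cdot\}_1.
\end{equation}

Let $\tint h\in\mc B_k$, with $\Delta'(h)=1$ as in Lemma \ref{lem:weight}. Put $X=\{\tint h,\cdot\}_0$ and $Y=\{\tint h,\cdot\}_1$. By the Jacobi identity, $X+zY$ is a derivation of $\{\cdot\,_\lambda\,\cdot\}^z$. Also $X$ is a derivation of the $1$-st bracket, being Hamiltonian for it. The coefficient of $z$ in the first of these statements then shows that $Y$ is a derivation of the $0$-th bracket. Consequently
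$$
\big[Y,\{\tint J,\cdot\}_0\big]=\{\tint Y(J),\cdot\}_0.
$$
By \eqref{eq:bideg} and Lemma \ref{lem:JT}(a), the left side is $-(k-1-\kappa)Y$. So \eqref{eq:tau} holds for
$$
\tau(\tint h)=-\frac1{k-1-\kappa}\tint Y(J).
$$
This functional has conformal weight $k-\kappa$, and it lies in $\mc B_{k-\kappa}$ by \eqref{eq:tau}. If it is zero, then $P_1\delta h=0$, and $\tint h=0$ by Proposition \ref{prop:casimirs}. Thus $\tau$ is injective.

It follows that, in each of the finitely many classes of $\frac12\mb Z$ modulo $\kappa$, the dimension of $\mc B_k$ is eventually non-increasing, hence eventually constant. So $\tau:\mc B_{k+\kappa}\to\mc B_k$ is bijective for all large $k$. For such $k$ and any $\tint h\in\mc B_k$, the functionals $\tau^{-n}(\tint h)$, $n\geq0$, satisfy \eqref{eq:LM}. Proposition \ref{prop:nochain} gives $\delta h=0$, and so $\tint h=0$. Therefore $\mc B_k=0$ for large $k$. \qed

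\begin{remark}\label{rem:involution}
Theorem \ref{thm:B}(b) concerns equations which are Hamiltonian for both brackets. An infinite family of functionals which are merely in involution for both brackets does exist. Indeed, $T$ generates a Virasoro PVA for the $0$-th bracket and is central for the $1$-st, so the KdV integrals in $T$ form such a family.
\end{remark}

\section{A polynomial hierarchy on every $\W$-algebra}\label{sec:5}

Here we prove Theorem \ref{thm:C}, by twisting the $0$-th bracket with an abelian classical $r$-matrix.

Take a non-zero $E\in\g_d$. If $f+E$ is not nilpotent, we apply Theorem \ref{thm:B}(a). Otherwise let $p$ be as in Section \ref{sec:4.2}. Since $\ad p$ is non-zero and diagonalizable with rational eigenvalues, $(p|p)>0$. Rescale $p$ so that $(p|p)=1$, and put $J=(p|q)$. Then $\{J_\lambda q\}_0=\lambda p-[p,q]$ and $\{J_\lambda J\}_0=\lambda$. Define
\begin{equation}\label{eq:star}
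\{a_\lambda b\}_*={\{J_{\lambda+\partial}b\}_0}_\to(\lambda+\partial)\{a_\lambda J\}_0,\qquad a,b\in\W,
\end{equation}
where the arrow indicates that $\partial$ acts on the factors to its right.

\begin{proposition}\label{prop:twist}
For every $\epsilon\in\mb C$, the sum $\{\cdot\,_\lambda\,\cdot\}_0+\epsilon\{\cdot\,_\lambda\,\cdot\}_*$ is a PVA $\lambda$-bracket on $\W$.
\end{proposition}

\begin{proof}
Let $\mc A$ be the algebra of differential polynomials in a new variable $\phi$, extended by the exponentials $\exp(c\phi)$, $c\in\mb C$. Give it the PVA structure $\{\phi_\lambda\phi\}=-\epsilon\lambda$. Consider the tensor product PVA $\W\otimes\mc A$, with the $0$-th bracket on $\W$. Put $G=\exp(-\phi\ad p)$, and define a homomorphism of differential algebras $\iota:\W\to\W\otimes\mc A$ by
$$
\iota(q)=Gq+(\partial\phi)p.
$$
It is injective, as one sees by setting $\phi=0$.

By the Master Formula \cite[Thm.~1.15]{BDSK09}, $\{\iota(a)_\lambda\iota(b)\}$ is the sum of a contribution from $\W$ and a contribution from $\mc A$. The gauge transformation $G$ takes $\partial+f+q$ to $\partial+f+\iota(q)$, preserves $\g^e$ and commutes with $\pi$. Hence $G\circ P(q)\circ G^{-1}=P(\iota(q))$, and the first contribution is $\iota\{a_\lambda b\}_0$.

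The Fr\'echet derivative of $\iota(q)$ with respect to $\phi$ is $p\partial-[p,\iota(q)]$. By the chain rule, that of $\iota(b)$ has symbol $\iota\{J_\lambda b\}_0$. By skewsymmetry, the adjoint of that of $\iota(a)$ has symbol $-\iota\{a_\lambda J\}_0$. So the second contribution is $\epsilon\,\iota\{a_\lambda b\}_*$. Thus $\iota$ identifies $\W$, with the stated bracket, with a PVA subalgebra of $\W\otimes\mc A$.
\end{proof}

Taking the top coefficients in $\epsilon$ of the axioms, we see that \eqref{eq:star} is itself a PVA $\lambda$-bracket, compatible with the $0$-th one. Now let $h_n=\frac12J\partial^{2n}J$, $n\geq0$. For $b\in\W$ we have $\{\tint h_n,b\}_0={\{J_\partial b\}_0}_\to\partial^{2n}J$, and in particular $\{\tint h_n,J\}_0=\partial^{2n+1}J$. Therefore
$$
\{\tint h_n,\cdot\}_*=\{\tint h_{n+1},\cdot\}_0,\qquad n\geq0.
$$
So the $\tint h_n$ are in involution for both brackets, and the equations
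$$
\frac{dq}{dt_n}=(\partial^{2n+1}J)\,p-(\partial^{2n}J)\,[p,q],\qquad n\geq1,
$$
are compatible, linearly independent and bi-Hamiltonian. This proves Theorem \ref{thm:C}. \qed

\section{Examples}\label{sec:6}

\subsection{Example 1: the orbit $\tilde A_1$ in $G_2$}\label{sec:6.1}

Let $\alpha$ and $\beta$ be the short and the long simple root, and write $e_\gamma$ for a root vector. Take $f=e_{-2\alpha-\beta}$ and $E=e_{3\alpha+2\beta}$. Then $\alpha(x)=\frac12$, $\beta(x)=0$ and $d=\frac32$. The space $\g^e$ has the basis
$$
e_{-\beta},\quad\beta^\vee,\quad e_\beta,\quad e_{2\alpha+\beta},\quad e_{3\alpha+\beta},\quad e_{3\alpha+2\beta}.
$$
Let $w$ be the coefficient of $e_{-\beta}$ in $q$. We show that it is enough to adjoin $u=w^{1/6}$ and its inverse.

Put $z=t^3$, and multiply each root vector $e_{m\alpha+n\beta}$ by $t^n$. In the new basis,
$$
\nabla=\partial+t\big(\ad(f+E+we_{-\beta})+O(t^{-1})\big).
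$$
The element of the adjoint torus on which $\alpha$ and $\beta$ take the values $u^{-3}$ and $u^5$ sends $f+E+we_{-\beta}$ to $u(f+E+e_{-\beta})$. The roots $-2\alpha-\beta$ and $3\alpha+2\beta$ form a simple system with lowest root $-\beta$. So $f+E+e_{-\beta}$ is regular semisimple, by Kostant's theorem \cite{Kos59}.

Hence Proposition \ref{prop:split} applies with $R=\W[w^{\pm1/6}]$ and $\Sigma\subset\mb Cu$. Choose $\ell$ with $\ell(cu)=\bar c$ for $c\in\mb C$. Then the leading term of \eqref{eq:ht} is a positive multiple of $ut$. We obtain an integrable bi-Hamiltonian hierarchy with
$$
h_0=w^{1/6},\qquad h_n\in\W[w^{\pm1/6}].
$$
By Corollary \ref{cor:seven}, this pencil has no such hierarchy in $\W$.

\subsection{Example 2: $f=0$ in $\mf{sl}_2$}\label{sec:6.2}

The finiteness statement in Theorem \ref{thm:B}(b) needs $f\neq0$. Let $\g=\mf{sl}_2$ with the trace form, and let $a=E_{12}$, $b=E_{11}-E_{22}$, $c=E_{21}$, viewed as generators of $\W=\mc V(\g)$. Take $E=E_{12}$. For every $n\geq0$,
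$$
\Big\{\int\frac{a^{n+1}}{n+1},\,\cdot\Big\}_0
=-\Big\{\int\Big(a^{n+1}c+\frac14a^nb^2+\frac12b\,\partial(a^n)\Big),\,\cdot\Big\}_1.
$$
Indeed, both sides send $a,b,c$ to $0$, $-2a^{n+1}$, $(\partial+b)a^n$ respectively. These flows are linearly independent, although $f+E=E$ is nilpotent.

\end{document}
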